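\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{deff}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\allowdisplaybreaks

\title[Riesz transforms with rough magnetic fields]{Sharp Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators with rough fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

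\begin{abstract}
Let $H=\sum_jL_j^2+V$, $L_j=\frac1i\partial_j-a_j$, be a magnetic Schr\"odinger operator on $\R^n$ with field $B$. If $V\in RH_q$ and $|B|\le CV$, we prove that $LH^{-1/2}$ is bounded on $L^p$ for $1<p<\max(2q,q^*)+\epsilon$. No derivative of $B$ is needed, and the range is optimal for every $q$. The proof rests on a criterion valid for all $\ba\in L^2_{loc}$ and $0\le V\in L^1_{loc}$: up to the endpoint, the Riesz transform is bounded on $L^p$, $p>2$, if and only if $\sqrt t\,Le^{-tH}$ is uniformly bounded on $L^p$. At the endpoint this equivalence fails, and the exact condition is an inequality of Hardy type.
\end{abstract}
\maketitle

\begin{quote}
{\tableofcontents}
\end{quote}

\section{Introduction}

Let $n\ge2$, $\ba\in L^2_{loc}(\R^n,\R^n)$ and $0\le V\in L^1_{loc}(\R^n)$. These assumptions are in force throughout. We study
\[
H=H(\ba,V)=\sum_{j=1}^nL_j^2+V,\qquad L_j=\frac1i\frac{\partial}{\partial x_j}-a_j,\qquad L=(L_1,\dots,L_n).
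\]
More precisely, $H$ is the self-adjoint operator of the form
\[
\cQ(u,v)=\int Lu\cdot\overline{Lv}+Vu\bar v,\qquad \cV=\{u\in L^2\,;\ Lu,\ V^{1/2}u\in L^2\}.
\]
We write $\cQ(u)=\cQ(u,u)=\|H^{1/2}u\|_2^2$. The magnetic field is the distribution $B=(b_{jk})$, $b_{jk}=\partial_ka_j-\partial_ja_k$. Whenever $|B|=\sum|b_{jk}|$ appears, it is understood that $B\in L^1_{loc}$.

The Riesz transform $LH^{-1/2}$ is a contraction on $L^2$. Its boundedness on $L^p$ amounts to the inequality
\begin{equation}\tag{$R_p$}
\|Lu\|_p\le C\|H^{1/2}u\|_p,\qquad u\in\cV .
\end{equation}
For $1<p\le2$ this always holds, by Sikora \cite{Sik} and Duong, Ouhabaz and Yan \cite{DOY}. See \cite{ALLOR,Ou2} for recent work in that range. Our subject is $p>2$, where the usual hypotheses involve the following weights.

\begin{deff}
Let $1<q\le\infty$. A function $w\in L^q_{loc}$, positive almost everywhere, belongs to $RH_q$ if $\|w\|_{q,Q}\le C\av_Qw$ for all cubes $Q$.
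\end{deff}

\noindent\textit{Notation.} Cubes are open, with sides parallel to the axes. The sidelength of $Q$ is $R$, and $\mu Q$ is the concentric dilate. We set $\av_Qg=|Q|^{-1}\int_Qg$ and $\|g\|_{s,Q}=(\av_Q|g|^s)^{1/s}$. The uncentered maximal operator over cubes is $M$, and $M_sg=(M|g|^s)^{1/s}$. Finally
\[
\widehat q=\max(2q,q^*),\qquad q^*=\frac{nq}{n-q}\ \text{ if }q<n,\qquad q^*=\infty\ \text{ if }q\ge n .
\]

When $\ba=0$ and $V\in RH_q$, $(R_p)$ holds for $1<p<\widehat q+\epsilon$. This is due to Shen \cite{Sh1} for $q\ge n/2$, $n\ge3$, and to Auscher and Ben Ali \cite{AB} in general. For nonzero fields, the results we know of are those of Ben Ali, and all of them restrict $\nabla B$. In \cite{Be1} the hypotheses are those of Shen \cite{Sh2}, which bound $|\nabla B|$ by the cube of an auxiliary function. In \cite[Theorem 1.2]{Be2}, $(R_p)$ is obtained for $1<p<q^*+\epsilon$ when $V\in RH_q$ and
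\begin{equation}\label{eq:BA}
\sup_Q|B|\le C\av_QV,\qquad \sup_Q|\nabla B|\le C(\av_QV)^{3/2}\qquad\text{for all cubes }Q.
\end{equation}

Our first theorem drops the second condition, weakens the first, and gives the optimal range.

\begin{theo}\label{th:main}
Let $V\in RH_q$, $1<q\le\infty$, and assume that $|B|\le C_0V$ almost everywhere. Then there is $\epsilon>0$, depending only on $n$, $q$ and the $RH_q$ constant of $V$, such that $LH^{-1/2}$ is bounded on $L^p$ for $1<p<\widehat q+\epsilon$.

The exponent $\widehat q$ is optimal: if $1<q<n$ and $p>\widehat q$, then $(R_p)$ fails for $\ba=0$ and some $V\in RH_q$.
\end{theo}

\begin{rem}
\begin{enumerate}
\item The range is larger than that of \cite{Be2} when $q<n/2$. In particular it always contains exponents $p>2$.
\item It is stated in \cite[Remark 1.3]{Be2}, without an example, that pointwise bounds on $B$ and $\nabla B$ by powers of $V$ are insufficient. For $V\in RH_q$, the bound on $B$ alone turns out to suffice.
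\item Some condition on $B$ is necessary, even when $V=1$ and $B$ is smooth (Proposition \ref{pr:field}).
\end{enumerate}
\end{rem}

In fact no weight class is needed. It is enough that the local size of $|B|+V$ be controlled by a power of the Dirichlet ground state energy
\[
\lambda(Q)=\inf\{\cQ(\phi)\,;\ \phi\in C_0^\infty(Q),\ \|\phi\|_2=1\}.
\]
The diamagnetic inequality gives $R^2\lambda(Q)\ge1$.

\begin{theo}\label{th:gen}
Let $1<q\le\infty$. Assume that there are $K,N\ge1$ such that
\begin{equation}\label{eq:hyp}
R^2\,\big\||B|+V\big\|_{q,Q}\le K\big(R^2\lambda(Q)\big)^N\qquad\text{for all cubes }Q.
\end{equation}
Then $(R_p)$ holds for $1<p<\widehat q$, with a constant depending only on $n,p,q,K,N$.
\end{theo}

This contains the Riesz transform bounds of \cite{Be1} as well (Remark \ref{rem:shen}). It also has the following consequences.

\begin{cor}\label{cor:ex}
\begin{enumerate}
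\item Suppose that $|B|+V\le w$ for some $w\in RH_q$, and that $\int w|\phi|^2\le C\cQ(\phi)$ on $C_0^\infty$. Then $(R_p)$ holds for $1<p<\widehat q+\epsilon$, for some $\epsilon>0$.
\item The same conclusion holds if $n=2$, $b_{12}$ has constant sign and $|B|+V\in RH_q$. Here $V=0$ is allowed.
\item If $n\ge3$ and $|B|+V\in L^{n/2,\infty}$, then $(R_p)$ holds for $1<p<n$.
\end{enumerate}
\end{cor}

The form inequality in (1) cannot be omitted, again by Proposition \ref{pr:field}. Directional conditions like that of (2) were used by Poggi \cite{Po} to count eigenvalues for irregular fields.

Behind these results is a description of the range of $p$ with no hypothesis on $\ba$ or $V$. Consider the gradient estimate
\begin{equation}\tag{$G_p$}
\|Le^{-tH}f\|_p\le Ct^{-1/2}\|f\|_p,\qquad t>0,\quad f\in L^2\cap L^p,
\end{equation}
and the $L^p$ Caccioppoli inequality
\begin{equation}\tag{$C_p$}
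\|Lv\|_{p,Q}\le CR^{-1}\|v\|_{2,2Q}\qquad\text{for all $Q$ and all solutions of $Hv=0$ in $2Q$.}
\end{equation}

\begin{theo}\label{th:crit}
For all $\ba$ and $V$, and $2<p<\infty$,
\[
(R_p)\ \Longrightarrow\ (G_p)\ \Longleftrightarrow\ (C_p)\ \Longrightarrow\ (R_s)\ \text{ for all }2<s<p.
\]
The last implication is false for $s=p=n\ge3$.
\end{theo}

For the Laplace--Beltrami operator under doubling and Poincar\'e inequalities, the corresponding theorem is due to Auscher, Coulhon, Duong and Hofmann \cite{ACDH}. Criteria in terms of harmonic functions are in \cite{Sh3,AC,BF,CJKS}, and a criterion by pointwise domination of the gradient was recently found in \cite{CDLY}. Those criteria rely on the fact that constants are solutions. Here they are not, and the right side of $(C_p)$ involves $v$ rather than $Lv$. As far as we know, Theorem \ref{th:crit} is new even for $\ba=0$.

To measure how far the solutions in a cube are from containing a constant, set
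\[
\nu(Q)=\min\Big\{\frac1R,\ \inf_\psi\frac{\|L\psi\|_{2,Q}}{\|\psi\|_{2,Q}}\Big\},\qquad Su(x)=\sup_{Q\ni x}\nu(Q)\av_Q|u|,
\]
where $\psi$ runs over the nonzero solutions of $H\psi=0$ in $Q$. The next theorem settles the endpoint as well.

\begin{theo}\label{th:hardy}
For all $\ba$ and $V$, $2<p<\infty$ and $u\in\cV$,
\[
\|Lu\|_p\le C\big(\|H^{1/2}u\|_p+\|Su\|_p\big),\qquad \|Su\|_p\le C\big(\|H^{1/2}u\|_p+\|Lu\|_p\big),
\]
with $C=C(n,p)$. Hence $(R_p)$ is equivalent to the Hardy inequality $\|Su\|_p\le C\|H^{1/2}u\|_p$.
\end{theo}

Reductions to a Hardy inequality are known for particular operators, see \cite{KVZ,FMS}. Local ground state energies were used in the spectral theory of $H$ in \cite{KS}. We do not treat the second order Riesz transforms of \cite{Sh2,Be1,Be2}.

The proofs use four tools.

1) A good-$\lambda$ inequality, together with harmonic replacement as in \cite{CP,Sh3,AC,BF}.

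2) The identity $\Delta(v\bar\psi)=2\operatorname{div}\big(v\,\overline{iL\psi}\big)$ for two solutions $v,\psi$. It involves neither a gauge nor $V$.

3) An $L^{3/2}$ resolvent estimate, valid for all $\ba$ and $V$, which gains a power of $\nu$.

4) Iwatsuka's gauge, used only to build one test function on each cube.

Section 2 collects preliminary facts and Section 3 deals with weak solutions. In Section 4 we estimate $S$ and prove Theorem \ref{th:hardy}. Theorem \ref{th:crit} is proved in Section 5 and the sufficient conditions in Section 6. All the negative statements are established in Section 7.

\section{Preliminaries}

We work with $D=iL=\nabla-i\ba$ and write $e(u)=|Du|^2+V|u|^2$. The following facts are standard \cite{LS,Ou1}. The space $C_0^\infty$ is dense in $\cV$. The diamagnetic inequalities $|\nabla|u||\le|Du|$ and $|e^{-tH}f|\le e^{t\Delta}|f|$ hold. The semigroup is bounded analytic on $L^p$, $1<p<\infty$, so that
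\begin{equation}\label{eq:anal}
\|H^{1/2}e^{-tH}f\|_p\le Ct^{-1/2}\|f\|_p,\qquad \|He^{-tH}f\|_p\le Ct^{-1}\|f\|_p .
\end{equation}
We denote the resolvent by $J_t=(1+t^2H)^{-1}$. It is a contraction for every $L^p$ norm, and $|J_t^kf|\le CMf$ for $k\ge1$. Also $\ker H=\{0\}$. So for $f\in L^2\cap L^p$,
\begin{equation}\label{eq:dens}
f-J_tf\in H^{1/2}\cV,\qquad\|f-J_tf\|_p\le2\|f\|_p,\qquad J_tf\to0\text{ in }L^2\text{ as }t\to\infty .
\end{equation}
With Fatou's lemma, this shows that $(R_p)$ is equivalent to the $L^p$ boundedness of $LH^{-1/2}$.

Let $\cV(Q)=\{u\in L^2(Q)\,;\ e(u)\in L^1(Q)\}$, with $Du$ taken in the sense of distributions. Its elements lie in $W^{1,1}(Q)$, and the bounded ones in $W^{1,2}(Q)$. Hence
\[
D(\chi u)=\chi Du+u\nabla\chi,\qquad \nabla(u\bar\psi)=\bar\psi Du+u\overline{D\psi}
\]
for bounded $\chi\in W^{1,2}(Q)$ in the first formula, and bounded $u,\psi\in\cV(Q)$ in the second.

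Let $\cV_0(Q)$ be the closure of $C_0^\infty(Q)$ in $\cV$. It contains all elements of $\cV$ with compact support in $Q$. By the diamagnetic and Sobolev inequalities,
\begin{equation}\label{eq:sob}
\|z\|_{r,Q}\le C_rR\,\|Dz\|_{2,Q},\qquad z\in\cV_0(Q),\quad \frac12-\frac1n<\frac1r\le1 .
\end{equation}
A \emph{solution in $Q$} is a function $v\in\cV(Q)$ with $\cQ(v,\phi)=0$ for all $\phi\in\cV_0(Q)$. By \eqref{eq:sob} and the Riesz representation theorem, every $u\in\cV(Q)$ splits uniquely as
\[
u=v_Q+z_Q,\qquad v_Q\text{ a solution in }Q,\quad z_Q\in\cV_0(Q).
\]
Moreover $\cQ(z_Q)=\cQ(u,z_Q)\le\int_Qe(u)$.

\begin{lemm}\label{le:nu}
For $u\in\cV(Q)$,
\begin{equation}\label{eq:nu}
\nu(Q)\|u\|_{2,Q}\le\|Du\|_{2,Q}+C\|Dz_Q\|_{2,Q}\le C(\av_Qe(u))^{1/2}.
\end{equation}
If $u$ is in the domain of $H$, then
\begin{equation}\label{eq:zH}
R^{-1}\|z_Q\|_{2,Q}+\|Dz_Q\|_{2,Q}\le CR\,\|Hu\|_{2,Q}.
\end{equation}
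If $u\in\cV$, then
\begin{equation}\label{eq:zroot}
\|Dz_Q\|_{2,Q}\le CM_2(H^{1/2}u)(x)\qquad\text{for all }x\in Q.
\end{equation}
\end{lemm}

\begin{proof}
Write $v=v_Q$ and $z=z_Q$. By definition $\nu(Q)\|v\|_{2,Q}\le\|Dv\|_{2,Q}$, while $\nu(Q)\|z\|_{2,Q}\le C\|Dz\|_{2,Q}$ by \eqref{eq:sob}. This gives \eqref{eq:nu}. Estimate \eqref{eq:zH} follows from $\cQ(z)=\langle Hu,z\rangle$ and \eqref{eq:sob}.

For \eqref{eq:zroot}, let $f=H^{1/2}u$, so that $\cQ(z)=\langle f,H^{1/2}z\rangle$. The integral over $2Q$ is at most $\|f\|_{L^2(2Q)}\cQ(z)^{1/2}$. Next we use
\[
H^{1/2}z=\frac1{2\sqrt\pi}\int_0^\infty(z-e^{-tH}z)\,t^{-3/2}\,dt,
\]
an improper integral in $L^2$. Since $z$ vanishes off $Q$, domination by $e^{t\Delta}$ gives
\[
|H^{1/2}z(y)|\le C\int_Q\frac{|z(y')|}{|y-y'|^{n+1}}\,dy'\qquad\text{for a.e. }y\notin2Q.
\]
So the integral over the complement of $2Q$ is at most
\[
CR^{-1}Mf(x)\|z\|_1\le CMf(x)|Q|^{1/2}\cQ(z)^{1/2}.
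\]
Altogether $\cQ(z)\le C|Q|\,M_2f(x)^2$.
\end{proof}

The next lemma is a variant of the criteria of \cite{CP,ACDH,Sh3,AM}.

\begin{lemm}\label{le:good}
Let $F\in L^2(\R^n)$, $A\ge1$, and let $G\ge0$ be measurable. Assume that
\[
\big\|(|F|-A\|F\|_{2,4Q})_+\big\|_{2,Q}\le G(x)\qquad\text{for all cubes $Q$ and all }x\in Q.
\]
Then $\|F\|_p\le C(n,p,A)\|G\|_p$ for $2<p<\infty$.
\end{lemm}

\begin{proof}
The open set $\Omega_\alpha=\{M_2F>\alpha\}$ has measure at most $C\alpha^{-2}\|F\|_2^2$. Let $P$ be one of its Whitney cubes. Fix $c=c(n)\ge3$ such that $Q=cP$ meets $\Omega_\alpha^c$. Then $\|F\|_{2,4Q}\le\alpha$, and $M_2(F\one_{Q^c})\le C_1\alpha$ on $P$. Therefore
\[
M_2F\le(C_1+A)\alpha+M_2\big((|F|-A\alpha)_+\one_Q\big)\quad\text{on }P.
\]
Let $C_2=C_1+A+1$. If $G\le\gamma\alpha$ at some point of $P$, the weak type $(1,1)$ of $M$ gives $|P\cap\Omega_{C_2\alpha}|\le C\gamma^2|P|$. Summing over $P$,
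\[
|\Omega_{C_2\alpha}|\le C\gamma^2|\Omega_\alpha|+|\{G>\gamma\alpha\}|.
\]
Integrate against $\alpha^{p-1}d\alpha$ on $(0,T)$. The terms involving $\Omega_\alpha$ are finite because $p>2$. Choose $\gamma$ small, absorb, and let $T\to\infty$.
\end{proof}

We also need the gauge of Iwatsuka \cite{I}, in the form used in \cite[Section 2]{Be1}.

\begin{lemm}\label{le:gauge}
If $B\in L^1_{loc}$, then on each cube $\ba=\bh+\nabla\theta$, where $\theta\in W^{1,1}(Q)$ is real and
\[
|\bh(x)|\le C\int_Q\frac{|B(y)|}{|x-y|^{n-1}}\,dy\qquad\text{a.e. in }Q.
\]
\end{lemm}

\begin{proof}
For smooth $\ba$, put
\[
\theta(x)=\frac1{|Q|}\int_Q\int_0^1\ba(y+t(x-y))\cdot(x-y)\,dt\,dy .
\]
Differentiation gives
\[
a_j(x)-\partial_j\theta(x)=\frac1{|Q|}\sum_k\int_Q\int_0^1t\,b_{jk}(y+t(x-y))(x_k-y_k)\,dt\,dy,
\]
and polar coordinates centered at $x$ give the bound. The same computation shows that the maps $\ba\mapsto\theta$ and $B\mapsto\bh$ are bounded on $L^1(Q)$. The general case follows by mollifying $\ba$.
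\end{proof}

\section{Estimates for weak solutions}

In this section the constants do not depend on $\ba$ or $V$.

\begin{lemm}\label{le:basic}
Let $v$ be a solution in $Q$.
\begin{enumerate}
\item For $0<\mu<1$, $\sup_{\mu Q}|v|\le C_\mu\av_Q|v|$.
\item If $\eta\in W^{1,2}\cap L^\infty$ is real, with compact support in $Q$, then
\begin{equation}\label{eq:cacc}
\cQ(\eta v)=\|v\nabla\eta\|_2^2,\qquad\|\eta Dv\|_2\le2\|v\nabla\eta\|_2 .
\end{equation}
\item If $\eta\in C_0^\infty(Q)$ is real, then $\eta v$ is in the domain of $H$, and for $\phi\in\cV$
\begin{equation}\label{eq:cut}
H(\eta v)=-2\nabla\eta\cdot Dv-v\Delta\eta,\qquad \cQ(\eta v,\phi)=\int2v\nabla\eta\cdot\overline{D\phi}+v\bar\phi\,\Delta\eta .
\end{equation}
\item For every integer $k\ge1$,
\begin{equation}\label{eq:decay}
\sup_{\frac12Q}|v|\le C_k\big(R^2\lambda(Q)\big)^{-k/2}\|v\|_{2,Q}.
\end{equation}
\end{enumerate}
\end{lemm}

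\begin{proof}
Testing with $\eta v$, $\eta\in C_0^\infty(Q)$, and taking real parts gives $\Delta|v|^2=2e(v)\ge0$. So (1) is the mean value inequality, with exponent $1/2$, for the subharmonic function $|v|^2$ (see \cite[Section 5]{AB}).

In (2), $v$ is bounded on the support of $\eta$, so $\eta^2v\in\cV_0(Q)$. Expanding gives $\cQ(\eta v)=\re\cQ(v,\eta^2v)+\|v\nabla\eta\|_2^2$, and \eqref{eq:cacc} follows.

For (3), let $\phi\in C_0^\infty$. Then
\begin{equation}\label{eq:comm}
\cQ(\eta v,\phi)=\cQ(\eta v,\phi)-\cQ(v,\eta\phi)=\int(v\overline{D\phi}-\bar\phi Dv)\cdot\nabla\eta .
\end{equation}
Combine this with $\int(v\overline{D\phi}+\bar\phi Dv)\cdot\nabla\eta=-\int v\bar\phi\Delta\eta$ and use density.

Finally, \eqref{eq:cacc} gives $\lambda(Q)\|\eta v\|_2^2\le\|v\nabla\eta\|_2^2$. Apply this to $k$ nested cutoffs between $\frac34Q$ and $Q$, and then use (1) on $\frac34Q$. This proves (4).
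\end{proof}

The following proposition is the key local estimate. It says that $|Dv|$ is bounded, up to an $L^2$ error measured by $\nu$.

\begin{pro}\label{pr:comp}
There are constants $A,C$, depending only on $n$, such that every solution $v$ in $4Q$ satisfies
\begin{equation}\label{eq:comp}
\big\|(|Dv|-A\|Dv\|_{2,4Q})_+\big\|_{2,Q}\le C\nu(4Q)\av_{4Q}|v|.
\end{equation}
\end{pro}

\begin{proof}
Let $m=\sup_{3Q}|v|\le C\av_{4Q}|v|$. By \eqref{eq:cacc}, the left side is at most $Cm/R$. It remains to bound it by $Cm\delta$, where $\delta=\|D\psi\|_{2,4Q}$ and $\psi$ is any solution in $4Q$ with $\|\psi\|_{2,4Q}=1$. Note that $|\psi|\le C$ on $3Q$.

\medskip\noindent\textbf{a) Replacing $Dv$ by $\bar\psi Dv$.}
Let $c=\av_{4Q}|\psi|$. The Poincar\'e and diamagnetic inequalities give $\||\psi|-c\|_{2,4Q}\le CR\delta$. The normalization of $\psi$ then gives $|1-c|\le CR\delta$. Hence $\|1-|\psi|\|_{2,4Q}\le CR\delta$. Apply \eqref{eq:cacc} with $\eta=\zeta(1-|\psi|)$, where $\zeta\in C_0^\infty(2Q)$ is a standard cutoff equal to $1$ on $Q$. We obtain
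\begin{equation}\label{eq:a}
\|(1-|\psi|)Dv\|_{2,Q}\le Cm\delta .
\end{equation}

\noindent\textbf{b) The equation for $v\bar\psi$.}
Let $\Phi=v\bar\psi\in W^{1,2}(3Q)$, so that $\nabla\Phi=\bar\psi Dv+v\overline{D\psi}$. For real $\phi\in C_0^\infty(3Q)$,
\[
0=\cQ(v,\phi\psi)-\cQ(\phi v,\psi)=\int(\bar\psi Dv-v\overline{D\psi})\cdot\nabla\phi .
\]
Therefore $\Delta\Phi=2\operatorname{div}(v\overline{D\psi})$ in $3Q$. Let $\Psi$ be harmonic in $2Q$, with $\Phi-\Psi\in W_0^{1,2}(2Q)$. Then
\begin{gather}
\|\nabla(\Phi-\Psi)\|_{2,2Q}\le2\|vD\psi\|_{2,2Q}\le Cm\delta,\label{eq:b1}\\
\sup_Q|\nabla\Psi|\le C\|\nabla\Psi\|_{2,2Q}\le C\|\nabla\Phi\|_{2,2Q}\le A\|Dv\|_{2,4Q}+Cm\delta .\label{eq:b2}
\end{gather}

\noindent\textbf{c) Conclusion.} On $Q$ we have
\[
|Dv|\le|\nabla\Psi|+|\nabla(\Phi-\Psi)|+m|D\psi|+\big|1-|\psi|\big|\,|Dv|,
\]
and \eqref{eq:a}, \eqref{eq:b1}, \eqref{eq:b2} give the required bound.
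\end{proof}

\section{Maximal inequalities}

For $u\in\cV$ define $Zu(x)=\sup_{Q\ni x}\|Dz_Q\|_{2,Q}$, where $u=v_Q+z_Q$ is the splitting of Section 2. Like $Su$, this function is lower semicontinuous.

\begin{pro}\label{pr:ZS}
For $2<p<\infty$ and $u\in\cV$, $\ \|Du\|_p\le C(n,p)(\|Zu\|_p+\|Su\|_p)$.
\end{pro}

\begin{proof}
Fix $Q$ and split $u=v+z$ on $4Q$. By \eqref{eq:sob},
\[
\nu(4Q)\av_{4Q}|v|\le\nu(4Q)\av_{4Q}|u|+C\|Dz\|_{2,4Q}.
\]
Replacing $Dv$ by $Du$ on the left side of \eqref{eq:comp} costs at most $C\|Dz\|_{2,4Q}$. So Lemma \ref{le:good} applies to $F=Du$ and $G=C(Zu+Su)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hardy}]
We have $Zu\le CM_2(H^{1/2}u)$ by \eqref{eq:zroot}, and $Su\le M_2(Du)+CZu$ by \eqref{eq:nu}. Now use Proposition \ref{pr:ZS} and the boundedness of $M_2$ on $L^p$.
\end{proof}

We next derive the Hardy inequality from the gradient estimate. The gradient estimate controls each scale separately, and the issue is to sum over scales. For $t>0$ and integers $j\ge0$, define the sublinear operators
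\[
T_{t,j}g(x)=\sup\big\{\av_Q|J_tg|\,;\ Q\ni x,\ t\nu(Q)>2^j\big\},
\]
with $\sup\emptyset=0$.

\begin{lemm}\label{le:gain}
Assume $(G_{p_0})$, and let $2<p<p_0<\infty$. There is $\epsilon=\epsilon(p,p_0)>0$ such that
\[
\|T_{t,j}g\|_p\le C2^{-(1+\epsilon)j}\|g\|_p,\qquad g\in L^2\cap L^p,
\]
uniformly in $t$ and $j$.
\end{lemm}

\begin{proof}
Write $u=J_tg$, so that $t^2Hu=g-u$.

\medskip\noindent\textbf{a) The $L^{p_0}$ bound.}
Since $J_t=\int_0^\infty e^{-\tau}e^{-\tau t^2H}d\tau$, $(G_{p_0})$ gives $\|tDu\|_{p_0}\le C\|g\|_{p_0}$. A cube with $t\nu(Q)>2^j$ has $R\le t$. So \eqref{eq:nu} and \eqref{eq:zH} give
\[
2^jT_{t,j}g\le M_2(tDu)+CM_2(t^2Hu).
\]
Hence $\|T_{t,j}g\|_{p_0}\le C2^{-j}\|g\|_{p_0}$.

\medskip\noindent\textbf{b) A weak $L^{3/2}$ bound.}
Let $g\in L^2\cap L^{3/2}$. For $\delta>0$ set $\rho=(|u|^2+\delta^2)^{1/2}$. Then $\rho\nabla\rho=\re(\bar uDu)$ and $|\nabla\rho|\le|Du|$. The functions $\phi=\rho^{-1/2}u$ and $\psi=\rho^{-1/4}u$ belong to $\cV$, and
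\[
\re(Du\cdot\overline{D\phi})=\rho^{-1/2}\big(|Du|^2-\tfrac12|\nabla\rho|^2\big)\ge\tfrac12\rho^{-1/2}|Du|^2,\qquad e(\psi)\le2\rho^{-1/2}e(u).
\]
Testing the equation for $u$ with $\phi$ gives
\[
\frac{t^2}2\int\rho^{-1/2}e(u)\le\re\langle g-u,\phi\rangle\le\int|g||u|^{1/2}\le\|g\|_{3/2}^{3/2}.
\]
Let $E$ be the increasing limit of $\rho^{-1/2}e(u)$ as $\delta\to0$. Then $t^2\|E\|_1\le2\|g\|_{3/2}^{3/2}$. Apply \eqref{eq:nu} to $\psi$ and let $\delta\to0$. For every cube,
\[
\nu(Q)^2\av_Q|u|^{3/2}\le C\av_QE .
\]
Hence $4^j(T_{t,j}g)^{3/2}\le Ct^2ME$. So $T_{t,j}$ is of weak type $(\frac32,\frac32)$, with norm at most $C2^{-4j/3}$.

\medskip
The Marcinkiewicz theorem gives the lemma with $\epsilon=\vartheta/3$, where $\frac1p=\frac{2\vartheta}3+\frac{1-\vartheta}{p_0}$.
\end{proof}

\begin{pro}\label{pr:GH}
If $(G_{p_0})$ holds and $2<p<p_0<\infty$, then $\|Su\|_p\le C\|H^{1/2}u\|_p$ for $u\in\cV$.
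\end{pro}

\begin{proof}
We may assume that $f=H^{1/2}u\in L^p$. Set $f_t=t^2HJ_t^2f=J_tf-J_t^2f$. The map $f\mapsto(f_t)$ is bounded from $L^2$ to $L^2(dx\,dt/t)$ by the spectral theorem, and it is bounded for the $L^\infty$ norms. By interpolation,
\begin{equation}\label{eq:LP}
\int_0^\infty\|f_t\|_p^p\,\frac{dt}t\le C\|f\|_p^p .
\end{equation}
Since $\int_0^\infty t^2(1+t^2)^{-3}dt=\pi/16$, the spectral theorem also gives
\[
u=\frac{16}\pi\int_0^\infty J_tf_t\,dt
\]
as an improper integral in $L^2$.

Let $x\in Q$ with $\nu=\nu(Q)>0$. Since $|J_tf_t|\le CMf$,
\[
\nu\int_0^{1/\nu}\av_Q|J_tf_t|\,dt\le CM(Mf)(x).
\]
On the interval $2^j<t\nu\le2^{j+1}$ we have $\nu\,dt\le2^{j+1}dt/t$ and $\av_Q|J_tf_t|\le T_{t,j}f_t(x)$. This interval has measure $\log2$ for $dt/t$. H\"older's inequality therefore gives
\[
Su(x)\le CM(Mf)(x)+C\sum_{j\ge0}2^j\Big(\int_0^\infty\big(T_{t,j}f_t(x)\big)^p\,\frac{dt}t\Big)^{1/p}.
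\]
The function $T_{t,j}f_t(x)$ is lower semicontinuous in $(t,x)$, so Fubini's theorem applies. By Lemma \ref{le:gain} and \eqref{eq:LP}, the $j$th term has $L^p$ norm at most $C2^{-\epsilon j}\|f\|_p$.
\end{proof}

\section{Proof of Theorem \ref{th:crit}}

That $(R_p)$ implies $(G_p)$ follows from \eqref{eq:anal}. That $(G_p)$ implies $(R_s)$ for $2<s<p$ follows from Proposition \ref{pr:GH} and Theorem \ref{th:hardy}. The failure at $s=p$ is Proposition \ref{pr:end}. It remains to compare $(G_p)$ and $(C_p)$.

\medskip\noindent\textbf{a) $(G_p)$ implies $(C_p)$.}
The argument is close to one in \cite{AC}. By interpolation, $(G_s)$ holds for $2\le s\le p$. Let $2\le s_1\le s_2\le p$ with $\delta=n(1/s_1-1/s_2)<1$. Domination by the heat kernel gives
\[
\|De^{-tH}g\|_{s_2}\le Ct^{-(1+\delta)/2}\|g\|_{s_1}.
\]
Let $v$ be a solution in $2Q$ and $1\le\mu<\mu'<2$. Let $u=\eta v$, where $\eta\in C_0^\infty(\mu'Q)$ is a standard cutoff equal to $1$ on $\mu Q$. From
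\[
u=e^{-R^2H}u+\int_0^{R^2}e^{-tH}Hu\,dt
\]
we get $\|Du\|_{s_2}\le CR^{-1-\delta}\|u\|_{s_1}+CR^{1-\delta}\|Hu\|_{s_1}$. By \eqref{eq:cut} and Lemma \ref{le:basic}(1), this yields
\[
\|Dv\|_{s_2,\mu Q}\le C\big(\|Dv\|_{s_1,\mu'Q}+R^{-1}\|v\|_{2,2Q}\big).
\]
Starting from \eqref{eq:cacc}, finitely many such steps lead from the exponent $2$ to $p$.

\medskip\noindent\textbf{b) $(C_p)$ implies $(G_p)$.}
By \eqref{eq:anal}, it suffices to show that
\begin{equation}\label{eq:mult}
\|Du\|_p\le C\big(r^{-1}\|u\|_p+r\|Hu\|_p\big)
\end{equation}
for all $r>0$ and all $u$ in the domain of $H$. Let $\mathcal D_k$, $k\ge0$, be nested dyadic grids of sidelength $2^{-k}r$, and set
\[
F_k=\sum_{Q\in\mathcal D_k}\one_Q\,Dv_{2Q}.
\]
By \eqref{eq:zH} and the bounded overlap of the cubes $2Q$, we have $\|Du-F_k\|_2\le C2^{-k}r\|Hu\|_2$, which tends to $0$. By $(C_p)$ and \eqref{eq:zH}, $\|F_0\|_p$ is bounded by the right side of \eqref{eq:mult}.

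If $P$ is a child of $Q$, then $2P\subset2Q$, and $v_{2P}-v_{2Q}=z_{2Q}-z_{2P}$ is a solution in $2P$. So $(C_p)$ and \eqref{eq:zH} give
\[
\|D(v_{2P}-v_{2Q})\|_{p,P}\le CR\|Hu\|_{2,2Q}\le CR\|Hu\|_{p,2Q}.
\]
Summing $p$th powers, $\|F_{k+1}-F_k\|_p\le C2^{-k}r\|Hu\|_p$. Summing over $k$ proves \eqref{eq:mult}. \qed

\section{Proof of Theorems \ref{th:main} and \ref{th:gen}}

We shall verify $(C_p)$ for $p=\widehat q$. Write $W=|B|+V$ and
\[
\nu_Q^*(x)=\sup\{\nu(P)\,;\ P\text{ a cube},\ x\in P\subset Q\},\qquad x\in Q.
\]

\begin{lemm}\label{le:loc}
If $v$ is a solution in $4Q$ and $2<p<\infty$, then
\[
\|Dv\|_{p,Q}\le C(n,p)\big(R^{-1}+\|\nu_{4Q}^*\|_{p,4Q}\big)\sup_{2Q}|v|.
\]
\end{lemm}

\begin{proof}
Let $m=\sup_{2Q}|v|$ and $u=\eta v$, where $\eta\in C_0^\infty(2Q)$ is a standard cutoff equal to $1$ on $Q$. We estimate $Zu$ and $Su$ at a point $x$. Let $P\ni x$ be a cube of sidelength $\ell$. It contributes only if it meets $2Q$.

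If $\ell\le R$, then $P\subset4Q$ and $\nu(P)\av_P|u|\le m\nu_{4Q}^*(x)$. Also \eqref{eq:cut} with $\phi=z_P$, together with \eqref{eq:sob}, gives $\|Dz_P\|_{2,P}\le Cm/R$.

If $\ell>R$, then $|P\cap4Q|\ge R^n$. By \eqref{eq:nu} and \eqref{eq:cacc},
\[
\|Dz_P\|_{2,P}+\nu(P)\av_P|u|\le C\big(\cQ(u)/|P|\big)^{1/2}\le\frac{Cm}R\Big(\frac R\ell\Big)^{n/2}\le\frac{Cm}RM_2\one_{4Q}(x).
\]
Thus $Zu+Su\le Cm\big(R^{-1}M_2\one_{4Q}+\nu_{4Q}^*\one_{4Q}\big)$, and Proposition \ref{pr:ZS} concludes.
\end{proof}

The field enters only through the next lemma. The difficulty is that the gauge $\bh$ need not be square integrable when $B$ has low integrability. We damp the test function where $\bh$ is large.

\begin{lemm}\label{le:test}
For every cube $Q$,
\begin{align}
\nu(Q)&\le C_s\|W\|_{s,Q}^{1/2}&&\text{if }s>1,\label{eq:t1}\\
\nu(Q)&\le C_sR\,\|W\|_{s,Q}&&\text{if }s>n/2.\label{eq:t2}
\end{align}
\end{lemm}

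\begin{proof}
Let $\bh$ and $\theta$ be as in Lemma \ref{le:gauge}, and let $I(x)=\int_QW(y)|x-y|^{1-n}dy$. Thus $|\bh|\le CI$.

\medskip\noindent\textbf{a) Proof of \eqref{eq:t1}.}
Since $\nu(Q)\le1/R$, we may assume that $R^2\av_QW\le1$. Let $d=2\operatorname{diam}Q$. For $x\in Q$ set
\[
\omega(x,\tau)=\int_{Q\cap\{|y-x|<\tau\}}W(y)\,dy,\qquad U(x)=\int_0^d\omega(x,\tau)\,\tau^{1-n}\,d\tau .
\]
Then $U$ is the convolution of $W\one_Q$ with the kernel $\int_{|x|}^d\tau^{1-n}d\tau$. Hence $0\le U\in W^{1,1}(Q)$, $|\nabla U|\le I$, and $\av_QU\le CR^2\av_QW\le C$. Following Hedberg \cite{He}, for every $\delta>0$ we have
\[
I(x)\le C\int_0^d\omega(x,\tau)\,\tau^{-n}\,d\tau\le C\big(\delta M(W\one_Q)(x)+\delta^{-1}U(x)\big).
\]
Optimizing in $\delta$ gives $I^2\le CU\,M(W\one_Q)$.

Now let $\psi=e^{i\theta-U}$. Then $D\psi=-(\nabla U+i\bh)\psi$, so
\[
e(\psi)\le Ce^{-2U}I^2+V\le CM(W\one_Q)\qquad\text{a.e. in }Q.
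\]
By the maximal theorem, $\av_Qe(\psi)\le C_s\|W\|_{s,Q}$. By Jensen's inequality, $\av_Q|\psi|^2\ge\exp(-2\av_QU)\ge c>0$. Now \eqref{eq:nu} gives \eqref{eq:t1}.

\medskip\noindent\textbf{b) Proof of \eqref{eq:t2}.}
Here $1/s<2/n\le1/2+1/n$. So Young's inequality gives $\|\bh\|_{2,Q}\le CR\|W\|_{s,Q}$, and \eqref{eq:sob} holds with $r=s'$. Let $u=e^{i\theta}$. Then $|u|=1$ and $|Du|=|\bh|$, so $u\in\cV(Q)$. For $z=z_Q$,
\[
\|Dz\|_{2,Q}^2\le\frac{\cQ(u,z)}{|Q|}\le\|\bh\|_{2,Q}\|Dz\|_{2,Q}+\|V\|_{s,Q}\|z\|_{s',Q}\le CR\|W\|_{s,Q}\|Dz\|_{2,Q}.
\]
The first inequality in \eqref{eq:nu} now gives \eqref{eq:t2}.
\end{proof}

\begin{pro}\label{pr:Cq}
If \eqref{eq:hyp} holds with $1<q<n$, then $(C_p)$ holds for $p=\widehat q$.
\end{pro}

\begin{proof}
Suppose first that $q\le n/2$, so that $p=2q$. Fix $1<s<q$. By \eqref{eq:t1}, $\nu_Q^*\le CM_s(W\one_Q)^{1/2}$. Hence $\|\nu_Q^*\|_{p,Q}\le C\|W\|_{q,Q}^{1/2}$.

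Suppose next that $q>n/2$, so that $p=q^*$. Fix $n/2<s<q$. A cube $P\subset Q$ of sidelength $\ell$ satisfies $\ell^{n/q}\|W\|_{s,P}\le\|W\one_Q\|_q$. So \eqref{eq:t2} gives
\[
\nu_Q^*\le C\|W\one_Q\|_q^{q/n}\,M_s(W\one_Q)^{1-q/n}.
\]
Since $(1-q/n)q^*=q$, the maximal theorem gives $\|\nu_Q^*\|_{p,Q}\le CR\|W\|_{q,Q}$.

In both cases \eqref{eq:hyp} implies
\[
R\|\nu_Q^*\|_{p,Q}\le CK\big(R^2\lambda(Q)\big)^N .
\]
Let $v$ be a solution in $4Q$. We use Lemma \ref{le:loc}, the last inequality for $4Q$, and \eqref{eq:decay} on $4Q$ with $k\ge2N$. The powers of $R^2\lambda(4Q)$ cancel, and
\[
\|Dv\|_{p,Q}\le CR^{-1}\|v\|_{2,4Q}.
\]
Cutting $Q$ into $4^n$ equal subcubes replaces $4Q$ by $2Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
The case $p\le2$ is in \cite{Sik,DOY}. For $q<n$ and $2<p<\widehat q$, combine Proposition \ref{pr:Cq} with Theorem \ref{th:crit}. If $q\ge n$, then \eqref{eq:hyp} holds for every exponent $q_1\in(1,n)$, and $q_1^*\to\infty$ as $q_1\to n$.
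\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(1) We use the improved Fefferman--Phong inequality \cite[Lemma 2.1]{AB}. For $w\in RH_q$ there are $c>0$ and $0<\beta<1$ such that, for all cubes $Q$ and all $f\in C^1(\R^n)$,
\[
\int_Q|\nabla f|^2+w|f|^2\ge\frac{c\min(\tau,\tau^\beta)}{R^2}\int_Q|f|^2,\qquad\tau=R^2\av_Qw .
\]
By mollification it applies to $f=|\phi|$ with $\phi\in C_0^\infty(Q)$. The left side is then at most $C\cQ(\phi)$. Since $R^2\lambda(Q)\ge1$, we get $\tau\le C(R^2\lambda(Q))^{1/\beta}$. As $\|W\|_{q,Q}\le C\av_Qw$, this proves \eqref{eq:hyp}. If $q<n$, Gehring's lemma gives $w\in RH_{q_1}$ for some $q_1>q$. We apply Theorem \ref{th:gen} with $q_1$, and $\widehat{q_1}>\widehat q$. If $q\ge n$, we apply it with $q$.

(2) For $\phi\in C_0^\infty(\R^2)$, integration by parts gives the classical identity
\[
\int b_{12}|\phi|^2=2\operatorname{Im}\int L_1\phi\,\overline{L_2\phi}.
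\]
So (1) applies with $w=|B|+V$.

(3) For $1<q<n/2$ we have $R^2\|W\|_{q,Q}\le C_q\|W\|_{n/2,\infty}$, so \eqref{eq:hyp} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Corollary \ref{cor:ex}(1) with $w=(1+C_0)V$. Optimality is Proposition \ref{pr:sharp} below.
\end{proof}

\begin{rem}\label{rem:shen}
Let $m$ be Shen's auxiliary function of $W$. The hypotheses of \cite[Theorem 1.5]{Be1} are $W\in RH_{n/2}$, $V\le Cm^2$ and $|\nabla B|\le Cm^3$. They imply (see \cite{Sh2} and \cite[Section 2]{Be1})
\[
W\le Cm^2,\qquad\|m\phi\|_2^2\le C\cQ(\phi),\qquad m(y)\le C\big(1+|x-y|m(x)\big)^{k_0}m(x).
\]
With $m_Q=\inf_Qm$, we get $\lambda(Q)\ge cm_Q^2$ and $R^2\sup_QW\le C(1+Rm_Q)^{2k_0+2}$. So \eqref{eq:hyp} holds with $q=\infty$. The case $V=0$ is \cite[Theorem 1.3]{Be1}. In \cite[Theorem 1.4]{Be1} a potential $V\in RH_q$ is added to such a field. This increases $\lambda(Q)$, and $V$ is controlled as in the proof of Corollary \ref{cor:ex}(1). So \eqref{eq:hyp} holds with the exponent $q$, and with a larger one if $q<\infty$.
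\end{rem}

\section{Counterexamples}

Recall that $(R_p)$ implies $(C_p)$. In particular, it forces $Lv\in L^p_{loc}$ for every solution $v$.

\begin{pro}\label{pr:sharp}
Let $1<q<n$ and $\widehat q<p<\infty$. There is $V\in RH_q$ such that $(R_p)$ fails for $-\Delta+V$.
\end{pro}

\begin{proof}
\textbf{a) The case $q\ge n/2$.} This is a variant of Shen's example \cite[Section 7]{Sh1}. Let $\alpha=1-n/p\in(0,1)$ and $v=\exp(|x|^\alpha)$. Then $\Delta v=Vv$ with
\[
V=\alpha(\alpha+n-2)|x|^{\alpha-2}+\alpha^2|x|^{2\alpha-2}.
\]
The condition $p>q^*$ means that $(2-\alpha)q<n$, so $V\in RH_q$. The function $v$ is a solution in every cube, but $|\nabla v|\ge\alpha|x|^{-n/p}$ is not in $L^p_{loc}$.

\medskip\noindent\textbf{b) The case $q<n/2$.} Fix $\kappa$ with $2q<\kappa<\min(p,n)$. Let $E$ be a compact Ahlfors regular set of dimension $n-\kappa$, for instance a product of Cantor sets. Let $\mu$ be its Hausdorff measure and $d(x)=\dist(x,E)$. Covering $E$ by balls of radius $\delta$ shows that
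\[
|\{d<\delta\}|\approx\delta^\kappa\quad(\delta\le1),\qquad|Q\cap\{d<\delta\}|\le C\delta^\kappa R^{n-\kappa}\quad(\delta\le R).
\]
It follows that $d^{-2}\in RH_q$. Indeed, if $\dist(Q,E)>R$, then $d$ is comparable to a constant on $Q$. Otherwise $d\le CR$ on $Q$, and $\av_Qd^{-2q}\le CR^{-2q}$ because $2q<\kappa$.

For $\gamma>n-\kappa$ let $U_\gamma(x)=\int|x-y|^{-\gamma}d\mu(y)$. Summing over dyadic annuli, we find $U_\gamma\approx d^{n-\kappa-\gamma}$ where $d\le1$, and $U_\gamma\approx d^{-\gamma}$ where $d\ge1$. Since $\kappa>2$, we can fix $\gamma\in(n-\kappa,n-2)$. Off $E$, the function $U=U_\gamma$ satisfies
\[
-\Delta U=\gamma(n-2-\gamma)U_{\gamma+2}\approx d^{-2}U,\qquad|\nabla U|\le Cd^{-1}U .
\]
Choose $\epsilon>0$ so small that $\sigma=\epsilon(\gamma+\kappa-n)<1-\kappa/p$, and let $v=U^{-\epsilon}$. Off $E$ we have $\Delta v=Vv$, where
\[
V=\epsilon\,\frac{-\Delta U}U+\epsilon(\epsilon+1)\frac{|\nabla U|^2}{U^2}\approx d^{-2}.
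\]
Thus $V\in RH_q$. Near $E$, $v\approx d^\sigma$ and $|\nabla v|\le Cd^{\sigma-1}\in L^2_{loc}$.

Let $\eta_\delta=\min\{1,(2-d/\delta)_+\}$. Then $\|\nabla\eta_\delta\|_2^2\le C\delta^{\kappa-2}\to0$ as $\delta\to0$. Using the cutoffs $1-\eta_\delta$, we see that $v\in W^{1,2}_{loc}(\R^n)$ and that $v$ is a solution in every cube. Now test the equation with $\eta_\delta$, $\delta<1/2$:
\[
c\,\delta^{\sigma-2+\kappa}\le\int Vv\eta_\delta=-\int\nabla v\cdot\nabla\eta_\delta\le C\delta^{-1+\kappa/p'}\|\nabla v\|_{L^p(\{d<1\})}.
\]
So the last norm is at least $c\,\delta^{\sigma-1+\kappa/p}$ for all small $\delta$. The exponent is negative, hence $\nabla v\notin L^p_{loc}$.
\end{proof}

The next example shows that the endpoint is lost in Theorems \ref{th:gen} and \ref{th:crit}. The failure of $(R_n)$ for short range potentials is a known phenomenon, see \cite{GH}. We include a short proof.

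\begin{pro}\label{pr:end}
Let $n\ge3$, $\ba=0$, $v=2-(1+|x|^2)^{1-n/2}$ and $V=\Delta v/v$. Then \eqref{eq:hyp} holds with $q=n/2$, and $(G_n)$ holds, but $(R_n)$ fails.
\end{pro}

\begin{proof}
We have $1\le v\le2$ and $\Delta v=n(n-2)(1+|x|^2)^{-1-n/2}$. So $0\le V\in L^{n/2}$, which gives \eqref{eq:hyp} with $q=n/2$. Proposition \ref{pr:Cq} gives $(C_n)$, hence $(G_n)$.

Let $u=\eta v$, where $\eta\in C_0^\infty$ is real and equal to $1$ on the unit ball. Formula \eqref{eq:comm} extends by density to all $\phi\in\cV$. Since $\nabla v\in L^n$, the H\"older and Sobolev inequalities and $(R_{n'})$ give
\[
|\cQ(u,\phi)|\le C\|\nabla\eta\|_n\big(\|\nabla\phi\|_{n'}+\|\phi\|_{n/(n-2)}\big)\le C\|\nabla\eta\|_n\|H^{1/2}\phi\|_{n'}.
\]
By \eqref{eq:dens} and duality, $\|H^{1/2}u\|_n\le C\|\nabla\eta\|_n$. Logarithmic cutoffs make $\|\nabla\eta\|_n$ as small as we like. But $\|\nabla u\|_n\ge\|\nabla v\|_{L^n(\{|x|<1\})}>0$.
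\end{proof}

Finally, neither the condition $V\in RH_\infty$ nor the condition $|B|+V\in RH_\infty$ is sufficient by itself.

\begin{pro}\label{pr:field}
In each of the following cases, there is a magnetic potential for which $(R_p)$ fails for every $p>2$:
\begin{enumerate}
\item $V=1$ and $B$ is smooth;
\item $V=0$ and $|B|$ is a nonzero constant almost everywhere.
\end{enumerate}
\end{pro}

\begin{proof}
Take $\ba=(0,\alpha(x_1),0,\dots,0)$, so that $|B|=2|\alpha'|$. Let $I$ be an interval of length $R$ with $R\int_{2I}(\alpha^2+V)\le K$. Solve $v''=(\alpha^2+V)v$ with $v=1$ and $v'=0$ at the center of $I$. By Gronwall's lemma, $1\le v\le e^K$ on $2I$. The function $v(x_1)$ solves $Hv=0$, and $|Lv|\ge|\alpha|$. So $(C_p)$ implies
\begin{equation}\label{eq:nec}
R\,\|\alpha\|_{p,I}\le Ce^K .
\end{equation}

For (1), let $\alpha$ be a sum of smooth bumps of height $k$ and width $k^{-2}$, centered at the integers $k\ge2$. On the unit intervals centered at these integers, $K$ stays bounded, while $\|\alpha\|_{p,I}\ge ck^{1-2/p}$. This contradicts \eqref{eq:nec}.

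For (2), choose intervals $I_k$ of length $k^3$, $k\ge2$, whose doubles are at distance at least $1$ from one another. Let $\alpha$ be the distance to a closed discrete set with one gap of length $1/k$ at the center of $I_k$, and whose other gaps meeting $2I_k$ have length at most $k^{-3}$. Then $|\alpha'|=1$ almost everywhere and $k^3\int_{2I_k}\alpha^2\le3$. But $k^3\|\alpha\|_{p,I_k}\ge ck^{2-4/p}$, which again contradicts \eqref{eq:nec}.
\end{proof}

\end{document}
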